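\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
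\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\nt}[1]{\|#1\|_{\mathbb L_2}}
\newcommand{\no}[1]{\|#1\|_{\mathbb L_1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Strong well-posedness of the stochastic heat equation with measure drift and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
\partial_t u_t(x)=\frac12\partial^2_{xx}u_t(x)+b(u_t(x))+\sigma(u_t(x))\dot W_t(x)
\]
on the circle, driven by space-time white noise. The coefficient $\sigma$ is bounded, bounded away from zero, and H\"older continuous of order $\gamma\in[3/4,1]$. We prove strong existence and pathwise uniqueness when $b$ is a finite signed measure, such as a Dirac mass, and more generally when $b$ is a distribution of uniformly local $L_2$-regularity greater than $-\gamma$. For nonnegative measures and for integrable functions, uniqueness holds among all continuous adapted solutions. The earlier result for distributional drift and multiplicative noise requires $\sigma\in\C^4$ and $b\in\C^\alpha$ with $\alpha>-1$, which excludes atoms. As an application, we construct the KPZ equation with a measure-valued force.
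\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{SPDE}
\partial_t u_t(x)=\frac12\partial^2_{xx}u_t(x)+b(u_t(x))+\sigma(u_t(x))\dot W_t(x),\quad t\in[0,T],\ x\in\T:=\R/\mathbb Z,
\end{equation}
in which $\dot W$ is space-time white noise, $\sigma$ is a H\"older function bounded away from zero and infinity, and $b$ is a measure or a more general distribution. The model case is a multiple of the Dirac mass; for $\sigma\equiv1$ this is the skew stochastic heat equation \cite{BZ14,ABLM24}. For one-dimensional SDEs, a theorem of Le Gall \cite{LG84} allows a measure drift together with a non-Lipschitz diffusion coefficient. Its proof removes the drift by a change of variables, a tool which is not available for \eqref{SPDE}. Theorem~\ref{T:measure} is a counterpart of Le Gall's theorem: equation \eqref{SPDE} is strongly well posed for every finite signed measure $b$ as soon as $\sigma$ is $3/4$-H\"older. It is deduced from Theorem~\ref{T:main}, which covers a scale of distributions.

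When $b$ is a function, much is known. Gy\"ongy and Pardoux \cite{GP93a,GP93b} proved strong well-posedness for constant $\sigma$ and measurable, possibly unbounded $b$. Their results were extended to regular nondegenerate $\sigma$ in \cite{BGP94,G95,AG01}. These proofs remove the drift by Girsanov's theorem, which requires $b(u)$ to be square integrable. For Lipschitz $b$, Mytnik and Perkins \cite{MP11} obtained pathwise uniqueness for $\gamma$-H\"older $\sigma$ with $\gamma>3/4$, and Li, Xiong and Yang \cite{LXY26} recently reached $\gamma=3/4$. Both papers work on the line and allow $\sigma$ to vanish, in which case uniqueness can fail below $3/4$ \cite{MMP14}. For nondegenerate H\"older $\sigma$, Han proved uniqueness in law, first for $\gamma>3/4$ \cite{Han22}, and then for all $\gamma>0$ and measurable drifts of linear growth \cite{Han26}.

Drifts which are not functions have been studied mostly for constant $\sigma$. Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM24} proved strong well-posedness, in a class of sufficiently regular solutions, for $b$ in the Besov space $B^\alpha_{q,\infty}$ with $\alpha-1/q\ge-1$ and $\alpha>-1$. This includes finite measures. In \cite{ABLM25} they showed that for $b\in L_p$, $p\ge1$, every analytically weak or mild solution belongs to that class. Butkovsky and Mytnik \cite{BM24} obtained uniqueness in law for $b\in\C^\alpha$, $\alpha>-3/2$. For multiplicative noise, Dareiotis, Holland and L\^e \cite{DHL24} proved strong well-posedness on the circle for nondegenerate $\sigma\in\C^4$ and $b\in\C^\alpha$, $\alpha>-1$. They leave aside the case $q<\infty$, and a Dirac mass lies in no $\C^\alpha$ with $\alpha>-1$. We know of no earlier well-posedness result for \eqref{SPDE} with an atomic drift and nonconstant $\sigma$, however smooth.

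Three questions therefore remain. Is the skew equation well posed with multiplicative noise? Does a distributional drift force $\sigma$ to be smoother than it has to be for $b=0$? Can uniqueness be proved with no a priori regularity of the solution? We show that the skew equation is well posed, that the exponent $3/4$ of \cite{LXY26} suffices for all measures, and that no a priori regularity is needed if $b$ is a nonnegative measure or an integrable function. For Lipschitz $\sigma$ our theorem covers all the drifts of \cite{ABLM24} and \cite{DHL24}.

Our starting point is the key idea of \cite{ABLM25}, which builds on stochastic sewing \cite{Le20} with random controls \cite{ABLM24}. The error made by freezing the drift over a short time is dominated by an additive functional, the total variation of the drift. This control needs no moments, and the resulting bounds are linear, so they can be closed. We use the idea in a form averaged over space and time (Lemmas~\ref{L:control} and~\ref{L:apriori}). The sewing is carried out on one Littlewood--Paley block of $b$ at a time, and the noise coefficient is frozen as well, as in \cite{FP10,Rom18}. Block-dependent time windows also appear in \cite{Han26}.

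As explained in \cite{DHL24}, a Gaussian freezing is too crude for the Lipschitz estimates on which sewing proofs of uniqueness rest. We avoid those estimates. We show that the high-frequency part of $b(u)$ is the sum of a small square integrable field and a rapidly decorrelating one. This is enough for a generalized coupling of the kind used in \cite{KS20,Han22,BM24}. Such a coupling by itself gives only uniqueness in law. Lemma~\ref{L:order} turns it into a pathwise statement. That lemma is a quantitative form of the principle, used in \cite{GP93a,BGP94}, that ordered processes with the same law coincide. The endpoint $\gamma=3/4$ is reached by adapting the linear comparison method of \cite{LXY26} to a damped equation.

\textbf{Convention on constants}. The letter $C$ stands for a positive constant that can differ between occurrences. Unless we say otherwise, it depends only on $T$ and on the numbers $\beta,\gamma,N$ in Assumption~\ref{A}.

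\section{Main results}

Fix $T>0$ and $u_0\in\C(\T)$, and put $Q:=[0,T]\times\T$. We work on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions and carrying an $(\F_t)$-space-time white noise $W$ on $\R_+\times\T$. Let $p_t$ and $P_t$ be the heat kernel and the heat semigroup of $\frac12\partial^2_{xx}$ on $\T$, and let $G_t$ be the heat semigroup on $\R$. The inner product of $L_2(\T)$ is $\la\cdot,\cdot\ra$. For a deterministic kernel $k$ on $Q$ and a field $F$, predictable in the second formula, set
\begin{align*}
(k\star F)_t(x)&:=\int_0^t\!\int_\T k_{t-r}(x-y)F_r(y)\,dy\,dr,\\
(k\star F\dot W)_t(x)&:=\int_0^t\!\int_\T k_{t-r}(x-y)F_r(y)\,W(dr,dy).
\end{align*}

For $f\colon\R\to\R$ write $\|f\|_{q,\ul}:=\sup_{a}\|f\|_{L_q([a,a+1])}$. For a signed Radon measure write $\|b\|_{1,\ul}:=\sup_a|b|([a,a+1])$. Fix a real even Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $S_jf:=2^j\phi(2^j\cdot)*f$, $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$ for $j\ge1$. For $\beta>0$, let $\B^{-\beta}$ be the space of tempered distributions with
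\[
\|f\|_{\B^{-\beta}}:=\sup_{j\ge0}2^{-j\beta}\|\Delta_jf\|_{2,\ul}<\infty .
\]
It contains $\C^{-\beta}$ and $H^{-\beta}(\R)$. For a measure $b$ we have $\|\Delta_jb\|_{1,\ul}\le C\|b\|_{1,\ul}$ and $\|\Delta_jb\|_\infty\le C2^j\|b\|_{1,\ul}$, whence
\begin{equation}\label{embed}
\|b\|_{\B^{-1/2}}\le C\|b\|_{1,\ul}.
\end{equation}
We write $f^n\to f$ in $\B^{-\beta-}$ if $(f^n)$ is bounded in $\B^{-\beta}$ and converges to $f$ in $\B^{-\beta'}$ for all $\beta'>\beta$. If in addition the $f^n$ belong to $\C_b^\infty$, the space of smooth functions which are bounded together with all derivatives, we call $(f^n)$ an \emph{approximating sequence} for $f$. Both $(S_nf)$ and $(G_{1/n}f)$ are approximating sequences.

\begin{assumption}\label{A}
There are $\gamma\in[3/4,1]$, $\beta\in(0,\gamma)$ and $N\ge1$ such that $\|b\|_{\B^{-\beta}}\le N$ and
\[
N^{-1}\le\sigma(a)\le N,\qquad |\sigma(a)-\sigma(a')|\le N|a-a'|^\gamma,\qquad a,a'\in\R.
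\]
\end{assumption}

To any continuous adapted field $u$ on $Q$ with initial value $u_0$ we attach the continuous fields
\[
V:=p\star\sigma(u)\dot W,\qquad K_t:=u_t-P_tu_0-V_t,
\]
and their increments $V_{s,t}:=V_t-P_{t-s}V_s$ and $K_{s,t}:=K_t-P_{t-s}K_s$. For $\varphi\in\C^\infty(\T)$ put
\[
\K_t(\varphi):=\la u_t,\varphi\ra-\la u_0,\varphi\ra-\frac12\int_0^t\la u_r,\varphi''\ra\,dr-\int_0^t\!\int_\T\varphi(y)\sigma(u_r(y))\,W(dr,dy).
\]
By the stochastic Fubini theorem,
\begin{equation}\label{KL}
\K_t(\varphi)=\cL_t(K,\varphi):=\la K_t,\varphi\ra-\frac12\int_0^t\la K_r,\varphi''\ra\,dr,
\end{equation}
and we always use this version of $\K$. The next definition follows \cite{BC01,ABLM24,ABLM25}.

\begin{definition}\label{D:sol}
Let $b\in\B^{-\beta}$. A continuous adapted field $u$ with initial value $u_0$ is a \emph{regularized solution} of \eqref{SPDE} if, for every approximating sequence $(b^n)$ for $b$, all $t\in[0,T]$ and all $\varphi\in\C^\infty(\T)$,
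\begin{equation}\label{weak}
\int_0^t\la b^n(u_r),\varphi\ra\,dr\to\K_t(\varphi)\quad\text{in probability.}
\end{equation}
It is \emph{strong} if it is adapted to the augmented filtration of $W$.
\end{definition}

For a general distribution, uniqueness is stated within a class of solutions, as in \cite{ABLM24,DHL24}. Our class only restricts the drift on average.

\begin{definition}\label{D:V}
For a stopping time $\tau\le T$ let
\[
[u]_\tau^2:=\sup_{0<h\le1}h^{-5/4}\,\E\int_Q\one_{\{h\le t\le\tau\}}\bigl(|K_{t-h,t}(x)|\wedge h^{1/4}\bigr)^2\,dx\,dt .
\]
We write $u\in\V$ if there are stopping times $\tau_k\le T$ such that $\P(\tau_k=T)\to1$ and $[u]_{\tau_k}<\infty$ for every $k$.
\end{definition}

In particular, $u\in\V$ whenever $\|K_{s,t}(x)\|_{L_2(\Omega)}\le C|t-s|^{5/8}$. The solutions constructed in \cite{ABLM24,DHL24} satisfy this bound.

\begin{definition}\label{D:BV}
The field $u$ has \emph{drift of finite variation} if there is a continuous adapted nondecreasing process $\Lambda$ with $\Lambda_0=0$ such that, for all $s\le t$ and $\varphi\in\C^\infty(\T)$,
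\begin{equation}\label{BV}
|\K_t(\varphi)-\K_s(\varphi)|\le(\Lambda_t-\Lambda_s)\|\varphi\|_\infty\quad\text{a.s.}
\end{equation}
\end{definition}

This is the analogue of the class BV of \cite{BLM23}. No moment of $\Lambda$ is assumed to be finite. Our first result concerns general distributions.

\begin{theorem}\label{T:main}
Let Assumption~\ref{A} hold.
\begin{enumerate}[(i)]
\item Equation \eqref{SPDE} has a strong regularized solution $u$ with $[u]_T\le C$. For every approximating sequence $(b^n)$ we have $p\star b^n(u)\to K$ in $L_2(\Omega;\C(Q))$.
\item Every regularized solution in $\V$ is indistinguishable from $u$.
\item Let $(b^n,\sigma^n)$ satisfy Assumption~\ref{A} with the same $\beta,\gamma,N$. If $b^n\to b$ in $\B^{-\beta-}$ and $\sigma^n\to\sigma$ uniformly, then the corresponding solutions converge to $u$ in $L_2(\Omega;\C(Q))$.
\end{enumerate}
\end{theorem}

For Lipschitz $\sigma$ any $\beta<1$ is allowed. By the Besov embeddings, this includes $\C^\alpha$ with $\alpha>-1$, and $B^\alpha_{q,\infty}$ with $\alpha-1/q\ge-1$, $\alpha>-1$. It also includes the finite part of $|a|^{-\kappa}$ for $1<\kappa<3/2$, which belongs to $\B^{1/2-\kappa}$.

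For measures we take $\beta=1/2$, see \eqref{embed}. The class $\V$ can then be dispensed with.

\begin{theorem}\label{T:measure}
Let $\sigma$ be bounded, bounded below by a positive constant, and $3/4$-H\"older. Let $b$ be a signed Radon measure with $\|b\|_{1,\ul}<\infty$. Then \eqref{SPDE} has exactly one regularized solution with drift of finite variation, and this solution is strong. If $b\ge0$ or $b\le0$, there is no other regularized solution.
\end{theorem}

If $b$ is a Borel function, the classical notions are also available. A continuous adapted field $u$ with initial value $u_0$ is an \emph{analytically weak solution} if $b(u)\in L_1(Q)$ a.s.\ and $\K_t(\varphi)=\int_0^t\la b(u_r),\varphi\ra\,dr$ a.s.\ for all $t,\varphi$. It is an \emph{analytically mild solution} if, for each $(t,x)\in Q$, a.s.\ $(p\star|b(u)|)_t(x)<\infty$ and $K_t(x)=(p\star b(u))_t(x)$.

\begin{corollary}\label{C:func}
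Let $\sigma$ be as in Theorem~\ref{T:measure}, and let $b$ be a Borel function with $\|b\|_{1,\ul}<\infty$, for example $b\in L_1(\R)+L_\infty(\R)$. Then \eqref{SPDE} has exactly one analytically weak solution and exactly one analytically mild solution. Both are equal to the strong solution of Theorem~\ref{T:main}.
\end{corollary}

The last statement concerns the KPZ equation with a force $g$,
\begin{equation}\label{KPZ}
\partial_t\mathsf h=\tfrac12\partial^2_{xx}\mathsf h+\tfrac12(\partial_x\mathsf h)^2+g(\mathsf h)+\dot W,\qquad \mathsf h_0\in\C(\T).
\end{equation}
For smooth compactly supported $g$, its Cole--Hopf solution is $\mathsf h=\log Z$, where
\begin{equation}\label{CH}
\partial_tZ=\tfrac12\partial^2_{xx}Z+Zg(\log Z)+Z\dot W,\qquad Z_0=e^{\mathsf h_0}.
\end{equation}

\begin{corollary}\label{C:KPZ}
Let $g$ be a finite signed measure with compact support. Let $g^n$ be smooth functions, supported in a common compact set and bounded in $L_1(\R)$, which converge weakly to $g$. Then the Cole--Hopf solutions of \eqref{KPZ} with forces $g^n$ converge uniformly on $Q$ in probability. The limit does not depend on the choice of $(g^n)$.
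\end{corollary}

\begin{remark}
We treat only scalar equations on the circle. The comparison principle is what requires a scalar equation, and the change of measure in Lemma~\ref{L:order} is what requires a bounded domain and a nondegenerate $\sigma$.
\end{remark}

Section~\ref{S:bounds} contains the estimates for integrals of irregular functions of $u$. Section~\ref{S:proofs} develops the coupling and proves the statements above.

\section{Random controls and integral bounds}\label{S:bounds}

From now on Assumption~\ref{A} is in force, and
\[
\delta:=\min\{1/8,(\gamma-\beta)/4\},\qquad\beta':=\beta+\delta .
\]
We write $\mathbb L_q:=L_q(\Omega\times Q)$, and $\|k\|_q$ for the norm of a kernel in $L_q(Q)$. For a stopping time $\tau\le T$, the symbol $\one_\tau$ is the indicator of $\{t\le\tau\}$, and $\E^s:=\E[\,\cdot\,|\F_s]$.

We collect some standard facts. For $t\le T\vee1$, the quantity $\|p_t\|^2_{L_2(\T)}=p_{2t}(0)$ is comparable to $t^{-1/2}$. The damped kernels $p^\lambda_t:=e^{-\lambda t}p_t$ satisfy
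\begin{equation}\label{res}
\|p^\lambda\|_1\le\lambda^{-1},\quad\|p^\lambda\|_2\le C_1\lambda^{-1/4}\quad(\lambda\ge1),\qquad p^\lambda-p^\mu=(\mu-\lambda)\,p^\lambda\star p^\mu\quad(\lambda,\mu\ge0).
\end{equation}
Young's inequality, It\^o's isometry and the Cauchy--Schwarz inequality give
\begin{equation}\label{young}
\nt{k\star F}\le\|k\|_1\nt F,\quad\nt{k\star F\dot W}\le\|k\|_2\nt F,\quad\sup_Q|k\star F|\le\|k\|_2\|F\|_{L_2(Q)},
\end{equation}
and in the last case $k\star F$ is continuous. By the factorization method \cite[Chapter~5]{DPZ14}, for predictable $F\in\mathbb L_8$ the field $p\star F\dot W$ is continuous and
\begin{equation}\label{max}
\bigl\|\sup_Q|p\star F\dot W|\bigr\|_{L_8(\Omega)}\le C\|F\|_{\mathbb L_8}.
\end{equation}

Call a bounded function $f$ an \emph{$\eps$-block} if its Fourier transform is supported in the set $\{(2\eps)^{-1}\le|\xi|\le2\eps^{-1}\}$. Thus $\Delta_jb$ is a $2^{-j}$-block for $j\ge1$. Let $\chi$ be the image under $G_1$ of $y\mapsto y^{-2}\sin^2(y/4)$, and put $\chi_\eps:=\eps^{-1}\chi(\cdot/\eps)$. Then $\chi(y)$ is comparable to $(1+y^2)^{-1}$, and its Fourier transform is supported in $[-1/2,1/2]$. An $\eps$-block with $\eps\le1$ equals its convolution with $2\eps^{-1}\phi(2\cdot/\eps)$. Therefore
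\begin{gather}
\sup_{|z|\le\eps}|f'(a+z)|\le C\eps^{-1}(\chi_\eps*|f|)(a),\label{env}\\
\eps\|f'\|_\infty\le C\|f\|_\infty,\qquad\|f\|_\infty\le C\eps^{-1/q}\|f\|_{q,\ul},\quad q=1,2.\label{bern}
\end{gather}
The bounds \eqref{bern} also hold for $\Delta_0b$, with $\eps=1$. By \cite[Lemma~2.4]{BCD11}, an $\eps$-block satisfies
\begin{equation}\label{heat}
\|G_vf\|_\infty\le Ce^{-v/(C\eps^2)}\|f\|_\infty,\qquad v>0.
\end{equation}
Finally, convolution with $\psi\in L_1(\R)$ has norm at most $\|\psi\|_{L_1}$ for $\|\cdot\|_{q,\ul}$.

In the rest of this section $u$ is any continuous adapted field with initial value $u_0$. It need not solve an equation. The first lemma is the random control argument of \cite{ABLM25}, averaged over $Q$.

\begin{lemma}\label{L:control}
If $u$ has drift of finite variation, then $u\in\V$.
\end{lemma}

\begin{proof}
By \eqref{KL}, continuity and separability, \eqref{BV} holds a.s.\ for all $s,t,\varphi$ at once. If $\varphi$ is a Fourier mode with $\frac12\varphi''=-\mu\varphi$, then \eqref{KL} and variation of constants give $\la K_{s,t},\varphi\ra=\int_s^te^{-\mu(t-r)}\,d\K_r(\varphi)$. Hence, for a trigonometric polynomial $\varphi$,
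\[
\la K_{s,t},\varphi\ra=\lim\sum_i(\K_{r_{i+1}}-\K_{r_i})(P_{t-r_i}\varphi)
\]
along partitions $(r_i)$ of $[s,t]$ with vanishing mesh. Each sum is at most $(\Lambda_t-\Lambda_s)\|\varphi\|_\infty$ in absolute value. So $\|K_{s,t}\|_{L_1(\T)}\le\Lambda_t-\Lambda_s$.

Let $\tau_k:=\inf\{t:\Lambda_t\ge k\}\wedge T$. Then $\P(\tau_k=T)\to1$, and on $\{\tau_k\ge h\}$
\[
\int_h^{\tau_k}\!\!\int_\T\bigl(|K_{t-h,t}|\wedge h^{1/4}\bigr)^2dx\,dt\le h^{1/4}\int_h^{\tau_k}(\Lambda_t-\Lambda_{t-h})\,dt\le h^{5/4}\Lambda_{\tau_k}\le kh^{5/4}.\qedhere
\]
\end{proof}

Now fix a stopping time $\tau\le T$ with $[u]_\tau<\infty$. The next lemma is one step of the sewing procedure, with the step size matched to the frequency.

\begin{lemma}\label{L:freeze}
Let $\eps\in(0,1]$, $h:=\eps^{4-\delta}$, and let $f$ be an $\eps$-block. There are a bounded field $O$ with $\E O_t(x)=0$ for all $(t,x)$, and a field $Y\ge0$, such that
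\begin{equation}\label{freeze}
|\one_\tau f(u)-O|\le C\eps^{\gamma-\delta}\one_\tau(\chi_\eps*|f|)(u)+\|f\|_\infty Y,\qquad\nt Y\le C\eps^{3/2-\delta}(1+[u]_\tau).
\end{equation}
The first inequality holds a.e.\ on $\Omega\times Q$. Moreover, if $|t-t'|\ge h$ or $\operatorname{dist}(x,x')\ge\eps^{2-\delta}$, then
\begin{equation}\label{decor}
|\E\,O_t(x)O_{t'}(x')|\le C\eps^8\|f\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[h,T]$ write $s:=t-h$ and define
\[
\hat u_t(x):=P_hu_s(x)+\int_s^t\!\int_\T p_{t-r}(x-y)\,\sigma(P_{r-s}u_s(y))\,W(dr,dy).
\]
Given $\F_s$, this variable is Gaussian with variance at least $C^{-1}h^{1/2}$. Put
\[
X_t(x):=\one_{\{t-h<\tau\}}f(\hat u_t(x)),\qquad O_t(x):=X_t(x)-\E^{t-h}X_t(x),
\]
and $X_t=O_t=0$ for $t<h$. We choose jointly measurable versions of all fields. The indicator in $X_t$ is $\F_{t-h}$-measurable. Since $h^{1/2}/\eps^2=\eps^{-\delta/2}$, inequality \eqref{heat} gives
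\begin{equation}\label{mean}
|X-O|\le C\eps^2\|f\|_\infty .
\end{equation}

\emph{Step 1: the freezing error.} We have $u_r-P_{r-s}u_s=K_{s,r}+V_{s,r}$. Let
\[
\Sigma_r(y):=\sigma(u_r(y))-\sigma(P_{r-s}u_s(y)).
\]
On $\{h\le t\le\tau\}$ we can write $u_t-\hat u_t=K_{s,t}+R^1_t+R^2_t$, where
\begin{align*}
R^1_t(x)&:=\int_s^t\!\int_\T p_{t-r}(x-y)\Sigma_r(y)\one_{\{|K_{s,r}(y)|\le h^{1/4}\}}\,W(dr,dy),\\
R^2_t(x)&:=\int_s^t\!\int_\T p_{t-r}(x-y)\Sigma_r(y)\one_{\{|K_{s,r}(y)|>h^{1/4},\ r\le\tau\}}\,W(dr,dy).
\end{align*}
Set $R^1_t=R^2_t=0$ for $t<h$.

In $R^1$ we have $|\Sigma_r|\le N(h^{1/4}+|V_{s,r}|)^\gamma$. Let $m\ge2$. The Burkholder--Davis--Gundy inequality gives first $\|V_{s,r}(y)\|_{L_m(\Omega)}\le C_mh^{1/4}$ and then $\|R^1_t(x)\|_{L_m(\Omega)}\le C_mh^{(1+\gamma)/4}$. Put $\rho:=\eps^{1+\gamma-\delta}\le\eps$. Then $h^{(1+\gamma)/4}\le\rho\eps^{\delta/2}$, and the choice $m=8/\delta$ yields
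\begin{equation}\label{R1}
\P(|R^1_t(x)|>\rho)\le C\eps^4 .
\end{equation}
In $R^2$ we use $|\Sigma|\le N$, It\^o's isometry, and the substitution $\ell=r-s\in(0,h)$. Since $h^{1/4}\ge\ell^{1/4}$, Chebyshev's inequality gives
\begin{align}
\nt{R^2}^2&\le C\int_0^h(h-\ell)^{-1/2}\,\E\int_Q\one_{\{\ell\le r\le\tau\}}\one_{\{|K_{r-\ell,r}(y)|>\ell^{1/4}\}}\,dy\,dr\,d\ell\notag\\
&\le C[u]_\tau^2\int_0^h(h-\ell)^{-1/2}\ell^{3/4}\,d\ell\le Ch^{5/4}[u]_\tau^2 .\label{R2}
\end{align}

\emph{Step 2: proof of \eqref{freeze}.} On $\{h\le t\le\tau\}$, by \eqref{env}, \eqref{bern} and $\eps\le h^{1/4}$,
\begin{align*}
|f(u)-f(u-R^1)|&\le C\eps^{\gamma-\delta}(\chi_\eps*|f|)(u)+2\|f\|_\infty\one_{\{|R^1|>\rho\}},\\
|f(u-R^1)-f(\hat u)|&\le C\|f\|_\infty\,\eps^{-1}\bigl(|R^2|+|K_{t-h,t}|\wedge h^{1/4}\bigr).
\end{align*}
Outside this set, $\one_\tau f(u)-X$ vanishes except on $\{t<h\}\cup\{\tau<t<\tau+h\}$. That set has measure at most $2h$, and there $|\one_\tau f(u)-X|\le\|f\|_\infty$. Together with \eqref{mean}, \eqref{R1} and \eqref{R2}, this gives the first inequality in \eqref{freeze} with
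\[
\nt Y\le C\bigl(\eps^2+h^{1/2}+\eps^{-1}h^{5/8}[u]_\tau\bigr)\le C\eps^{3/2-\delta}(1+[u]_\tau).
\]

\emph{Step 3: proof of \eqref{decor}.} We may assume $h\le t\le t'$. Put $s':=t'-h$. If $s'\ge t$, then $O_t(x)$ is $\F_{s'}$-measurable and $\E^{s'}O_{t'}(x')=0$, so the expectation vanishes. Otherwise $s'\in[t-h,t)$, and
\[
\E\,O_t(x)O_{t'}(x')=\E\operatorname{Cov}\bigl(X_t(x),X_{t'}(x')\,\big|\,\F_{s'}\bigr).
\]
Given $\F_{s'}$, both indicators are constant, and $(\hat u_t(x),\hat u_{t'}(x'))$ is Gaussian. Its covariance is at most
\[
N^2\int_{s'}^tp_{t+t'-2r}(x-x')\,dr\le N^2\int_0^{2h}p_r(x-x')\,dr\le Ce^{-\eps^{-\delta}/C}
\]
in absolute value, because $\operatorname{dist}(x,x')^2/h\ge\eps^{-\delta}$. For a Gaussian pair $(\xi,\xi')$, Gaussian integration by parts gives $|\operatorname{Cov}(f(\xi),f(\xi'))|\le\|f'\|_\infty^2|\operatorname{Cov}(\xi,\xi')|$. Now \eqref{decor} follows from \eqref{bern}.
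\end{proof}

The first term on the right of \eqref{freeze} is again a function of $u$. It lives at a lower frequency than $f$, so it can be handled by induction over frequencies.

\begin{lemma}\label{L:occ}
For every Borel function $f\ge0$,
\[
\nu(f):=\E\int_Q\one_\tau f(u)\le C(1+[u]_\tau)\|f\|_{1,\ul}.
\]
\end{lemma}

\begin{proof}
Here $\nu$ is a measure on $\R$ of mass at most $T$. Let
\[
n_j:=\sup\{|\nu(S_jf)|:\|f\|_{1,\ul}\le1\},
\]
so that $n_0\le C$. Take $j\ge1$, $\eps=2^{-j}$ and $\|f\|_{1,\ul}\le1$. The function $\psi:=\chi_\eps*|\Delta_jf|$ satisfies $S_{j-1}\psi=\psi$ and $\|\psi\|_{1,\ul}\le C$. Hence $\nu(\psi)\le Cn_{j-1}$. Also $\|\Delta_jf\|_\infty\le C\eps^{-1}$ by \eqref{bern}. Apply \eqref{freeze} to $\Delta_jf$ and use that $O$ is centered. We get
\[
n_j\le\bigl(1+C2^{-j(\gamma-\delta)}\bigr)n_{j-1}+C2^{-j(1/2-\delta)}(1+[u]_\tau).
\]
Therefore $\sup_jn_j\le C(1+[u]_\tau)$.

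If $f$ is continuous with compact support, then $S_jf\to f$ uniformly, and the claim follows. In particular $\nu$ is absolutely continuous. Mollification and dominated convergence extend the bound to bounded Borel $f$ with compact support. Monotone convergence gives the general case.
\end{proof}

We now come to the main bound of this section.

\begin{proposition}\label{P:block}
Let $\eps\in(0,1]$, let $f$ be an $\eps$-block, and let $k$ be a kernel on $Q$. Then
\begin{align}
\nt{\one_\tau f(u)}&\le C(1+[u]_\tau)\|f\|_{2,\ul},\label{block0}\\
\nt{k\star\one_\tau f(u)}&\le C(1+[u]_\tau)\|f\|_{2,\ul}\bigl(\eps^{\gamma-\delta}\|k\|_1+\eps^{3-\delta}\|k\|_2\bigr).\label{block}
\end{align}
Consequently, for every integer $J\ge0$,
\begin{equation}\label{tail}
\sum_{j>J}\nt{k\star\one_\tau(\Delta_jb)(u)}\le C(1+[u]_\tau)\bigl(2^{-\delta J}\|k\|_1+2^{-2J}\|k\|_2\bigr).
\end{equation}
\end{proposition}

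\begin{proof}
Write $M:=(1+[u]_\tau)\|f\|_{2,\ul}$. Lemma~\ref{L:occ} applied to $f^2$ gives \eqref{block0}. Applied to $(\chi_\eps*|f|)^2$, together with \eqref{freeze} and $\|f\|_\infty\le C\eps^{-1/2}\|f\|_{2,\ul}$, it gives
\begin{equation}\label{rem}
\nt{\one_\tau f(u)-O}\le C(\eps^{\gamma-\delta}+\eps^{1-\delta})M\le C\eps^{\gamma-\delta}M .
\end{equation}
In particular $\nt O\le CM$.

Let $\psi\in L_2(Q)$ be deterministic, and expand $\E(\int_Q\psi O)^2$ as an integral over pairs of points $z,z'\in Q$. For the pairs covered by \eqref{decor} we use that bound. For the others we use
\[
2|\psi(z)\psi(z')\,\E\,O(z)O(z')|\le\psi(z)^2\,\E O(z)^2+\psi(z')^2\,\E O(z')^2 .
\]
For fixed $z$, the points $z'$ of the second kind form a set of measure at most $4h\eps^{2-\delta}=4\eps^{6-2\delta}$. Hence
\[
\E\Bigl(\int_Q\psi O\Bigr)^2\le4\eps^{6-2\delta}\int_Q\psi^2\,\E O^2+C\eps^8\|f\|_\infty^2\|\psi\|_1^2 .
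\]
Take $\psi(r,y)=\one_{\{r<t\}}k_{t-r}(x-y)$ and integrate over $(t,x)$. This gives
\[
\nt{k\star O}\le CM\bigl(\eps^{3-\delta}\|k\|_2+\eps^{7/2}\|k\|_1\bigr).
\]
Combining this with \eqref{rem} and \eqref{young} proves \eqref{block}. Finally, \eqref{tail} follows by summation, since $\gamma-\delta-\beta\ge\delta$ and $3-\delta-\beta\ge2$.
\end{proof}

\section{Proofs of main results}\label{S:proofs}

\subsection{The drift as a continuous field}

We first sum the bounds of Proposition~\ref{P:block} in the uniform norm.

\begin{lemma}\label{L:I}
Let $[u]_\tau<\infty$ and $f\in\B^{-\beta'}$. The series
\[
\I_u^\tau(f):=\sum_{j\ge0}p\star\one_\tau(\Delta_jf)(u)
\]
converges in $L_2(\Omega;\C(Q))$, and
\begin{equation}\label{Ibound}
\|\I^\tau_u(f)\|_{L_2(\Omega;\C(Q))}\le C(1+[u]_\tau)\|f\|_{\B^{-\beta'}} .
\end{equation}
If $f\in\C_b^\infty$, then $\I^\tau_u(f)=p\star\one_\tau f(u)$.
\end{lemma}

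\begin{proof}
Let $a:=1-(\gamma-\delta)/4\in(3/4,1)$, $k'_t:=t^{a-1}p_t$ and $k_t:=t^{-a}p_t$. Then $p$ is a constant multiple of $k'\star k$. Moreover $\|k'\|_2<\infty$, because $a>3/4$. By \eqref{young},
\[
\|p\star F\|_{L_2(\Omega;\C(Q))}\le C\nt{k\star F}.
\]
Let $j\ge1$ and $\eps=2^{-j}$. We have
\[
\|k\one_{\{t\le\eps^4\}}\|_1\le C\eps^{\gamma-\delta},\qquad\|k\|_1\le C,\qquad\|k\one_{\{t>\eps^4\}}\|_2\le C\eps^{\gamma-\delta-3}.
\]
Use \eqref{block0} and \eqref{young} for the part $t\le\eps^4$ of $k$, and \eqref{block} for the other part. We obtain
\[
\nt{k\star\one_\tau(\Delta_jf)(u)}\le C(1+[u]_\tau)\,2^{-j(\gamma-2\delta-\beta')}\|f\|_{\B^{-\beta'}} .
\]
This is summable, as $\gamma-2\delta-\beta'\ge\delta$. The term $j=0$ is bounded by \eqref{bern}. The last claim holds because $S_jf\to f$ uniformly for $f\in\C_b^\infty$.
\end{proof}

We say that $u$ \emph{solves the mild equation up to $\tau$} if $[u]_\tau<\infty$ and a.s.\ $K=\I_u^\tau(b)$ on $[0,\tau]\times\T$.

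\begin{lemma}\label{L:mild}
Let $u\in\V$, with stopping times $(\tau_k)$ as in Definition~\ref{D:V}. The following are equivalent:
\begin{enumerate}[(a)]
\item $u$ is a regularized solution;
\item \eqref{weak} holds for one approximating sequence;
\item $u$ solves the mild equation up to $\tau_k$, for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in L_1(Q)$ we have $\cL_t(p\star F,\varphi)=\int_0^t\la F_r,\varphi\ra\,dr$. Let $\tau=\tau_k$ and let $(b^n)$ be any approximating sequence. By Lemma~\ref{L:I},
\[
\int_0^{t\wedge\tau}\la b^n(u_r),\varphi\ra\,dr\to\cL_t(\I^\tau_u(b),\varphi)\quad\text{in }L_2(\Omega).
\]
Thus (c) implies (a), by \eqref{KL} and $\P(\tau_k=T)\to1$. Clearly (a) implies (b).

Under (b) we get $\cL_t(K-\I_u^\tau(b),\varphi)=0$ a.s.\ on $\{t\le\tau\}$. By continuity this holds a.s.\ for all $t\le\tau$ and all Fourier modes $\varphi$. Each Fourier coefficient of $K-\I^\tau_u(b)$ then solves a homogeneous linear integral equation on $[0,\tau]$, and so it vanishes there.
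\end{proof}

\subsection{Comparison and change of measure}

All equations in this subsection are solved in the space of predictable fields in $\mathbb L_2$. By \eqref{res} and \eqref{young}, Lipschitz coefficients give a contraction for the norm $\nt{e^{-\mu t}\,\cdot}$ when $\mu$ is large. So solutions exist and are unique.

The following positivity principle is classical, see \cite{DMP93,Shi94} and \cite[Proposition~2.1]{LXY26}. We recall the proof in our setting.

\begin{proposition}\label{P:pos}
Let $a,c$ be bounded predictable fields. Let $\Phi\in\mathbb L_2$ be predictable and let $X_0\in L_2(\Omega\times\T)$ be $\F_0$-measurable. If $\Phi\ge0$ and $X_0\ge0$, then the solution of
\[
X=P_\cdot X_0+p\star(\Phi+cX)+p\star aX\dot W
\]
is nonnegative.
\end{proposition}

\begin{proof}
Let $\Pi_n$ be the projection onto the first $n$ Fourier modes. Let $X^n$ solve the same equation with $W$ replaced by $W^n:=\Pi_nW$. The noise is now finite dimensional and $X^n$ is a variational solution. It\^o's formula for the negative part gives
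\[
\E\|(X^n_t)^-\|^2_{L_2(\T)}\le C_{n,a,c}\int_0^t\E\|(X^n_r)^-\|_{L_2(\T)}^2\,dr .
\]
Hence $X^n\ge0$. The contraction estimate is uniform in $n$, so $\nt{X^n-X}$ is at most a constant times $\nt{p\star aX(\dot W^n-\dot W)}$. By It\^o's isometry and dominated convergence, this tends to zero, because $\Pi_n$ converges strongly to the identity.
\end{proof}

By linearization, solutions of an equation with Lipschitz coefficients are therefore monotone in the initial value and in an additive forcing.

Let $\bar b,\bar\sigma$ be bounded Lipschitz functions with $\bar\sigma\ge N^{-1}$. For a predictable $\theta\in\mathbb L_2$, let $U^\theta$ be the solution of
\begin{equation}\label{Utheta}
U^\theta=P_\cdot u_0+p\star(\bar b(U^\theta)+\theta)+p\star\bar\sigma(U^\theta)\dot W .
\end{equation}
It is continuous, by \eqref{young} and \eqref{max}. The point of the next lemma is that its constant does not depend on $\bar b$, nor on the Lipschitz constant of $\bar\sigma$.

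\begin{lemma}\label{L:order}
We have $\no{\arctan U^\theta-\arctan U^0}\le C\nt\theta$.
\end{lemma}

\begin{proof}
Write $m(\theta):=\E\int_Q\arctan U^\theta$. We claim that
\begin{equation}\label{pinsker}
|m(\theta)-m(0)|\le C\nt\theta .
\end{equation}
The map $\theta\mapsto U^\theta$ is continuous in $\mathbb L_2$. By stopping, we may therefore assume that $\int_Q\theta^2$ is bounded. Put $\eta:=\theta/\bar\sigma(U^\theta)$ and
\[
d\mathsf Q:=\exp\Bigl(-\int_Q\eta\,dW-\frac12\int_Q\eta^2\Bigr)\,d\P .
\]
By Girsanov's theorem, $\dot W+\eta$ is a white noise under $\mathsf Q$. The field $U^\theta$ solves the unforced equation driven by this noise. So its law under $\mathsf Q$ is the law of $U^0$ under $\P$. The relative entropy of $\P$ with respect to $\mathsf Q$ equals $\frac12\nt\eta^2\le\frac12N^2\nt\theta^2$. Pinsker's inequality gives \eqref{pinsker}.

By comparison, $U^{|\theta|}\ge U^\theta\vee U^0$. Hence
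\[
|\arctan U^\theta-\arctan U^0|\le2\arctan U^{|\theta|}-\arctan U^\theta-\arctan U^0 .
\]
The right side has integral $2m(|\theta|)-m(\theta)-m(0)$. It remains to apply \eqref{pinsker} to $|\theta|$ and to $\theta$.
\end{proof}

\subsection{The coupling}

Lemma~\ref{L:order} will be applied to a feedback $\theta=\lambda(u-U^\theta)$. We must therefore show that the damped difference is $o(\lambda^{-1})$. For a $3/4$-H\"older coefficient, a direct $\mathbb L_2$ estimate gives only $O(\lambda^{-1})$. To improve it we follow \cite{LXY26}: we linearize the noise term and use an $\mathbb L_1$ bound which is independent of the multiplier. The truncation level is chosen by the pigeonhole principle.

\begin{lemma}\label{L:damp}
Let $\lambda\ge1$ and let $n\ge1$ be an integer. Let $F,H\in\mathbb L_2$ be predictable, and put $D:=p^\lambda\star F+p^\lambda\star H\dot W$. Suppose that, for some field $e\ge0$ with $\lambda\nt e\le2^{-n}$,
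\[
|F|\le\tfrac\lambda2(|D|+e),\qquad|H|\le2N(|D|^{3/4}+e^{3/4}).
\]
Then $\lambda\nt D\le Cn^{-1/4}$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a scale.} For $\mu\in\{2\lambda,4\lambda,\dots,2^n\lambda\}$, with $C_1$ as in \eqref{res}, put
\[
A_\mu:=\{2C_1|H|>\mu^{1/4}|D|\},\qquad r_\mu:=H\one_{A_\mu},\qquad a_\mu:=\frac HD\,\one_{A_\mu^c},
\]
where $0/0:=0$. Then $H=a_\mu D+r_\mu$ and $|a_\mu|\le\mu^{1/4}/(2C_1)$. On $A_\mu$, either $|D|\le e$ or $\mu|D|\le C_2:=(8NC_1)^4$. Therefore
\[
\mu^{3/2}r_\mu^2\le C(\mu e)^{3/2}+C(\mu|D|)^{3/2}\one_{\{\mu|D|\le C_2\}} .
\]
Summing two geometric series gives $\sum_\mu\mu^{3/2}\nt{r_\mu}^2\le C(2^n\lambda\nt e)^{3/2}+C\le C$. So we can fix $\mu$ with $\mu^{3/4}\nt{r_\mu}\le Cn^{-1/2}$. Write $a=a_\mu$ and $r=r_\mu$.

\emph{Step 2: the $\mathbb L_1$ bound.} By \eqref{res} and \eqref{young}, the map $Y\mapsto p^\mu\star(aY+r)\dot W$ is a $\frac12$-contraction. Its fixed point $Y$ satisfies
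\[
\mu\nt Y\le2C_1\mu^{3/4}\nt r\le Cn^{-1/2}.
\]
By the last identity in \eqref{res}, the field $X:=D-Y$ solves
\[
X=p^\lambda\star\Phi+p^\lambda\star aX\dot W,\qquad\Phi:=F+(\mu-\lambda)Y .
\]
Let $\bar X$ solve the same equation with $|\Phi|$ in place of $\Phi$. Proposition~\ref{P:pos}, with $c=-\lambda$, shows that $\bar X\pm X\ge0$. The stochastic term in the equation for $\bar X$ has mean zero. Hence $\no X\le\E\int_Q\bar X\le\lambda^{-1}\no\Phi$, and
\[
\lambda\no D\le\no F+\mu\no Y\le\tfrac\lambda2\no D+C2^{-n}+Cn^{-1/2}.
\]
Thus $\lambda\no D\le Cn^{-1/2}$.

\emph{Step 3: the $\mathbb L_2$ bound.} By the Cauchy--Schwarz inequality, $\nt{|D|^{3/4}}\le\no D^{1/4}\nt D^{1/2}$. Let $z:=\lambda\nt D<\infty$. From \eqref{res} and \eqref{young},
\[
z\le\tfrac12(z+2^{-n})+C(\lambda\no D)^{1/4}z^{1/2}+C2^{-3n/4}.
\]
It follows that $z\le C(\lambda\no D)^{1/2}+C2^{-3n/4}\le Cn^{-1/4}$.
\end{proof}

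We can now compare any solution with the solution of a Lipschitz equation driven by the same noise.

\begin{proposition}\label{P:couple}
For every $R>0$ there is $J_0=J_0(R,T,\beta,\gamma,N)$ with the following property. Let $u$ solve the mild equation up to $\tau$, with $[u]_\tau\le R$. Let $J\ge J_0$, and let $\bar b,\bar\sigma$ be bounded Lipschitz functions such that
\begin{equation}\label{close}
\bar\sigma\ge N^{-1},\qquad\|\bar b-S_Jb\|_\infty+\|\bar\sigma-\sigma\|_\infty\le2^{-5J}.
\end{equation}
Then the solution $U^0$ of \eqref{Utheta} with $\theta=0$ satisfies
\[
\no{\one_\tau(\arctan u-\arctan U^0)}\le CJ^{-1/4}.
\]
\end{proposition}

\begin{proof}
Put $\lambda:=2^{5J/2}$. By \eqref{bern}, $\|(S_Jb)'\|_\infty\le C2^{J(3/2+\beta)}$. Since $\beta<1$, this is at most $\lambda/2$ for large $J$.

The mild equation and Lemma~\ref{L:I} show that $\one_\tau u\in\mathbb L_2$. So the Lipschitz equation
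\[
v=P_\cdot u_0+p\star\bigl(\bar b(v)+\lambda\one_\tau(u-v)\bigr)+p\star\bar\sigma(v)\dot W
\]
has a unique solution. We have $v=U^\theta$, where $\theta:=\lambda\one_\tau Z$ and $Z:=u-v$. Set
\[
F:=\one_\tau\bigl(S_Jb(u)-\bar b(v)\bigr),\qquad H:=\one_\tau\bigl(\sigma(u)-\bar\sigma(v)\bigr).
\]
On $[0,\tau]\times\T$,
\[
Z+\lambda p\star Z=\sum_{j>J}p\star\one_\tau(\Delta_jb)(u)+p\star F+p\star H\dot W .
\]
Apply to both sides the operator $X\mapsto X-\lambda p^\lambda\star X$. It is bounded on $\mathbb L_2$ and involves only past values of $X$. By \eqref{res} and the stochastic Fubini theorem, $Z=\cE+D$ on $[0,\tau]\times\T$, where
\[
\cE:=\sum_{j>J}p^\lambda\star\one_\tau(\Delta_jb)(u),\qquad D:=p^\lambda\star F+p^\lambda\star H\dot W .
\]
By \eqref{tail} and \eqref{res}, and since $\lambda^{3/4}2^{-2J}=2^{-J/8}$,
\[
\lambda\nt\cE\le C(1+R)\bigl(2^{-\delta J}+2^{-J/8}\bigr)\le C(1+R)2^{-\delta J}.
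\]
Let $e:=|\cE|+\lambda^{-2}$ and $n:=\lfloor\delta J/2\rfloor$. For large $J$ we have $n\ge1$ and $\lambda\nt e\le2^{-n}$.

Assumption~\ref{A} implies $|\sigma(a)-\sigma(a')|\le N|a-a'|^{3/4}$. By \eqref{close},
\begin{align*}
|F|&\le\one_\tau\bigl(\tfrac\lambda2|Z|+\lambda^{-2}\bigr)\le\tfrac\lambda2(|D|+e),\\
|H|&\le\one_\tau\bigl(N|Z|^{3/4}+\lambda^{-2}\bigr)\le2N(|D|^{3/4}+e^{3/4}).
\end{align*}
Lemma~\ref{L:damp} now gives $\nt\theta\le\lambda\nt\cE+\lambda\nt D\le CJ^{-1/4}$. Finally, by Lemma~\ref{L:order},
\[
\no{\one_\tau(\arctan u-\arctan U^0)}\le\no{\one_\tau Z}+\no{\arctan U^\theta-\arctan U^0}\le C\nt\theta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

The bounds of Section~\ref{S:bounds} are linear in $[u]_\tau$. As in \cite{ABLM25}, this lets us close them.

\begin{lemma}\label{L:apriori}
Suppose in addition that $b\in\C_b^\infty$ and that $\sigma$ is Lipschitz. Then the classical mild solution $u$ of \eqref{SPDE} satisfies $[u]_T\le C$.
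\end{lemma}

\begin{proof}
Let $h\in(0,1]$ and $k_t:=p_t\one_{\{t\le h\}}$. For $t\ge h$ we have $K_{t-h,t}=(k\star b(u))_t$. Since $b$ is bounded, $[u]_T<\infty$. Note that $\|k\|_1\le h$ and $\|k\|_2\le Ch^{1/4}$.

Choose $J$ with $2^J\le h^{-1/4}<2^{J+1}$. By \eqref{bern}, $\|S_Jb\|_\infty\le C2^{J(\beta+1/2)}\le Ch^{-3/8}$. Together with \eqref{tail}, this gives
\[
h^{-5/8}\nt{k\star b(u)}\le C+Ch^{1/8}(1+[u]_T).
\]
Fix $h_0\in(0,1]$ with $Ch_0^{1/8}\le1/2$. For $h\ge h_0$, the truncation in Definition~\ref{D:V} bounds the quantity under the supremum by $Th_0^{-3/4}$. Hence $[u]_T\le C+\frac12[u]_T$.
\end{proof}

\begin{lemma}\label{L:limit}
Let $(b^n,\sigma^n)$ be as in Theorem~\ref{T:main}(iii). Let $u^n$ solve the mild equation with these coefficients up to $T$, with $[u^n]_T\le R$. Then $u^n$ converges in $L_2(\Omega;\C(Q))$ to a field $u$ which solves the mild equation with coefficients $(b,\sigma)$ up to $T$, and $[u]_T\le R$.
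\end{lemma}

\begin{proof}
Fix $J\ge J_0$. Take $\bar b=S_Jb$, and a mollification $\bar\sigma$ of $\sigma$ with $\|\bar\sigma-\sigma\|_\infty\le2^{-5J-1}$. For all large $n$, condition \eqref{close} holds with $(b^n,\sigma^n)$ in place of $(b,\sigma)$. By Proposition~\ref{P:couple},
\[
\limsup_{n,m\to\infty}\no{\arctan u^n-\arctan u^m}\le CJ^{-1/4}.
\]
Here $J$ is arbitrary. The sequence $(u^n)$ is bounded in $\mathbb L_2$, by \eqref{max} and \eqref{Ibound}. Therefore it converges in measure to a finite predictable field $u$.

By bounded convergence and \eqref{max}, $p\star\sigma^n(u^n)\dot W\to p\star\sigma(u)\dot W$ in $L_2(\Omega;\C(Q))$. For fixed $J$, by \eqref{young}, $p\star S_Jb(u^n)\to p\star S_Jb(u)$ in the same space. By \eqref{Ibound},
\[
\limsup_{n\to\infty}\bigl\|\I^T_{u^n}(b^n)-p\star S_Jb(u^n)\bigr\|_{L_2(\Omega;\C(Q))}\le C(1+R)\|b-S_Jb\|_{\B^{-\beta'}},
\]
and the right side tends to zero as $J\to\infty$. It follows that $\I^T_{u^n}(b^n)$ converges in $L_2(\Omega;\C(Q))$, and that its limit is $\lim_Jp\star S_Jb(u)$.

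So $u^n$ converges in this space to a continuous adapted version of $u$, for which $K=\lim_Jp\star S_Jb(u)$. Fatou's lemma gives $[u]_T\le R$, and then $K=\I_u^T(b)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i). The pairs $b^n:=S_nb$, $\sigma^n:=G_{1/n}\sigma$ satisfy Assumption~\ref{A} with $N$ replaced by a fixed multiple of $N$. The corresponding classical solutions $u^n$ are adapted to the augmented filtration of $W$. By Lemma~\ref{L:apriori}, $[u^n]_T\le C$. By Lemma~\ref{L:limit}, they converge to a field $u$, adapted to the same filtration, which solves the mild equation up to $T$ and satisfies $[u]_T\le C$. It is a regularized solution by Lemma~\ref{L:mild}. The last assertion follows from \eqref{Ibound}.

(ii). Let $u'\in\V$ be a regularized solution, with stopping times $(\tau_k)$. By Lemma~\ref{L:mild}, it solves the mild equation up to $\tau_k$. Apply Proposition~\ref{P:couple} to $u'$ and to $u$ with the same pair $(\bar b,\bar\sigma)$. For all large $J$ this gives
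\[
\no{\one_{\tau_k}(\arctan u'-\arctan u)}\le CJ^{-1/4}.
\]
Hence $u'=u$ on $[0,\tau_k]\times\T$ a.s., by continuity. Now let $k\to\infty$.

(iii). By (i) and Lemma~\ref{L:limit}, the solutions converge to a solution of the mild equation. By Lemma~\ref{L:mild} and (ii), the limit is $u$.
\end{proof}

\subsection{Proofs of Theorem~\ref{T:measure} and of the corollaries}

In this subsection $\beta=1/2$ and $\gamma=3/4$. We denote by $u^*$ the solution given by Theorem~\ref{T:main}.

\begin{proof}[Proof of Theorem~\ref{T:measure}]
Put $\Lambda_t:=\la\I^T_{u^*}(|b|)_t,1\ra$. By Lemma~\ref{L:I}, this process is continuous and adapted, and
\[
\Lambda_t=\lim_{n\to\infty}\int_0^t\la(G_{1/n}|b|)(u^*_r),1\ra\,dr\quad\text{in }L_2(\Omega).
\]
So it is nondecreasing. Since $|G_{1/n}b|\le G_{1/n}|b|$, passing to the limit in \eqref{weak} gives \eqref{BV}. Thus $u^*$ has drift of finite variation.

Conversely, a regularized solution with drift of finite variation belongs to $\V$, by Lemma~\ref{L:control}. It equals $u^*$ by Theorem~\ref{T:main}(ii).

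If $b\ge0$, then $G_{1/n}b\ge0$. By \eqref{weak}, every regularized solution satisfies \eqref{BV} with $\Lambda_t=\K_t(1)$. If $b\le0$, take $\Lambda_t=-\K_t(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:func}]
Let $b^n:=G_{1/n}b$ and $f^{n,R}:=|b-b^n|\one_{[-R,R]}$. Then $\|f^{n,R}\|_{1,\ul}\to0$ as $n\to\infty$. Let $u\in\V$. Lemma~\ref{L:occ}, applied to $|b|$ and to $f^{n,R}$, together with $\sup_Q|u|<\infty$, shows that
\begin{equation}\label{L1conv}
b(u)\in L_1(Q)\ \text{a.s.},\qquad\|b^n(u)-b(u)\|_{L_1(Q)}\to0\ \text{in probability}.
\end{equation}
In particular, $u^*$ is an analytically weak solution.

Conversely, an analytically weak solution $u$ satisfies \eqref{BV} with $\Lambda_t=\int_0^t\la|b(u_r)|,1\ra\,dr$. By Lemma~\ref{L:control}, $u\in\V$. By \eqref{L1conv} and Lemma~\ref{L:mild}, $u$ is a regularized solution. Hence $u=u^*$.

We turn to mild solutions. Let $f\ge0$ be a Borel function with $\|f\|_{1,\ul}<\infty$. By Lemma~\ref{L:occ}, $(G_{1/n}f)(u^*)\to f(u^*)$ a.e.\ on $\Omega\times Q$. Fatou's lemma, \eqref{Ibound} and \eqref{embed} then give
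\[
\bigl\|\sup_Qp\star f(u^*)\bigr\|_{L_2(\Omega)}\le C\|f\|_{1,\ul}.
\]
Taking $f=|b|$ shows that a.s.\ $p\star|b(u^*)|$ is finite everywhere on $Q$. Taking $f=f^{n,R}$ shows that $p\star b^n(u^*)\to p\star b(u^*)$ uniformly in probability. By Theorem~\ref{T:main}(i), $u^*$ is an analytically mild solution.

Finally, let $u$ be an analytically mild solution and let $T'<T$. The kernel $p_{T-r}$ is bounded below by a positive constant for $r\le T'$. So $b(u)\in L_1([0,T']\times\T)$ a.s. By Fubini's theorem and \eqref{KL}, $u$ is an analytically weak solution on $[0,T']$. Hence $u=u^*$ on $[0,T']\times\T$, and on $Q$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:KPZ}]
Put $b^n(z):=zg^n(\log z)$ for $z>0$, and $b^n(z):=0$ otherwise. Choose $R_0>1$ such that $[R_0^{-1},R_0]$ contains the supports of all $b^n$ and the range of $Z_0$. The functions $b^n$ are bounded in $L_1(\R)$ and converge weakly to a finite measure $b$. Hence $\Delta_jb^n\to\Delta_jb$ uniformly for each $j$. By \eqref{embed}, $b^n\to b$ in $\B^{-1/2-}$. Let $Z^n$ solve \eqref{CH} with force $g^n$.

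We first bound $Z^n$ uniformly in $n$. Put $T_0:=0$. Given $T_k$, let $\Xi^k$ solve $\partial_t\Xi=\frac12\partial^2_{xx}\Xi+\Xi\dot W$, started at time $T_k$ from the constant $1$. Let $T_{k+1}$ be the first time at which $\Xi^k$ takes a value outside $(1/2,2)$. The increments $T_{k+1}-T_k$ are independent, identically distributed and positive. So $T_k\to\infty$ a.s.

On $[T_k,T_{k+1}]$, the fields $2^{k+1}R_0\Xi^k$ and $2^{-k-1}R_0^{-1}\Xi^k$ take values where $b^n$ vanishes. They therefore solve the same equation as $Z^n$. By comparison and induction on $k$, $Z^n$ lies between them. Consequently, for all $n$,
\begin{equation}\label{barrier}
(2^{k+2}R_0)^{-1}\le Z^n\le2^{k+2}R_0\quad\text{on }[0,T_{k+1}]\times\T .
\end{equation}

Fix $k$, put $R:=2^{k+3}R_0$, and let $\sigma(z):=(z\vee R^{-1})\wedge R$. By \eqref{barrier}, on the event $\{T_{k+1}\ge T\}$ the field $Z^n$ coincides on $Q$ with the solution of \eqref{SPDE} with coefficients $(b^n,\sigma)$. These solutions converge uniformly in probability, by Theorem~\ref{T:main}(iii). Using \eqref{barrier} again and letting $k\to\infty$, we see that $\log Z^n$ converges uniformly in probability. Interlacing two sequences $(g^n)$ shows that the limit is the same for both.
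\end{proof}

\end{document}
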